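\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rk}{rk}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}

\begin{document}

\title{Kronecker Modules as Subfactors of Sums of Bristles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The bristles of the $n$-Kronecker algebra, that is, its indecomposable modules of length $2$, form a projective space. Let $X$ be an irreducible subvariety which spans this space. Every Kronecker module is a subfactor of a direct sum of bristles from $X$, and we ask how many of them are needed.

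For every $X$ of dimension at least $3$, we answer this question for the general module of all but finitely many dimension vectors. More precisely, we determine the dimensions of all secant varieties of $X\times\PP^{b-1}\times\PP^{c-1}$ as soon as $b$ and $c$ exceed a bound which depends only on $n$. In particular, the conjecture of Abo, Ottaviani and Peterson holds for tensors of any order $\ge4$, provided two of the dimensions are large compared with the others.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $\cN$ be a class of modules over an algebra. By the {\it $\cN$-rank} of a module $M$ we mean the least $s$ such that $M$ is a subfactor of a direct sum of $s$ modules from $\cN$.

Following Ringel \cite{R}, we call an indecomposable module of length $2$ a {\it bristle}. Ringel proved that over the $n$-Kronecker algebra with $n\ge3$, a suitable set of $n+2$ bristles generates all preinjective modules. Since every module embeds into an injective one, every Kronecker module is a subfactor of a direct sum of bristles, even if only few types of bristles are admitted. This raises the question of how many bristles are needed.

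\subsection{}
We work over $\CC$. An $n$-Kronecker module $M=(M_1,M_2;\alpha_1,\dots,\alpha_n)$ consists of $n$ linear maps $\alpha_j\colon M_1\to M_2$. Thus it is a tensor in $A\otimes B\otimes C$, where
$$
A=\CC^n,\qquad B=M_2,\qquad C=M_1^*.
$$
We put $b=\dim B$ and $c=\dim C$. By duality we may assume that $b\le c$. The bristles are the modules $(\CC,\CC;a)$ with $0\ne a\in A$, and their isomorphism classes form the projective space $\PP^{n-1}$.

Throughout, $X\subseteq\PP^{n-1}$ is an irreducible closed subvariety of dimension $k$ which is not contained in a hyperplane. We regard $X$ as a class of bristles. If $M$ has no simple direct summand, then its $X$-rank is the least $s$ such that
$$
M=\sum_{i=1}^s a_i\otimes b_i\otimes c_i\qquad\text{with } [a_i]\in X,
$$
see \ref{rank}. This number is at least $c$, with equality if and only if $M$ is generated by $X$. For $X=\PP^{n-1}$ it is the tensor rank of $M$. For a Segre variety $X$ it is the rank of a tensor of higher order.

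Let $\sigma_s\subseteq A\otimes B\otimes C$ be the closure of the set of these sums. It is the cone over the $s$-th secant variety of $X\times\PP^{b-1}\times\PP^{c-1}$. Counting parameters, one expects that
\begin{equation}\label{expected}
\dim\sigma_s=\min\{\,nbc,\ s(k+b+c-1)\,\}.
\end{equation}
There is one well-known obstruction \cite{CGG}. In the {\it unbalanced range}
\begin{equation}\label{unbalanced}
nb-(k+b-1)<s<\min\{c,nb\},
\end{equation}
$\sigma_s$ is the variety of all $nb\times c$ matrices of rank at most $s$, and its dimension $s(nb+c-s)$ is smaller than expected.

\subsection{}\label{theorem}
We show that for $k\ge3$ and large $b$ there is no further obstruction, whatever the variety $X$ is.
\medskip

{\bf Main Theorem.} {\it Let $n\ge4$. There is a number $b_0$, depending only on $n$, such that the following holds for all $X\subseteq\PP^{n-1}$ and all $c\ge b\ge b_0$.}
\smallskip

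{\rm(a)} {\it If $k\ge3$, then \eqref{expected} holds for every $s$ outside the range \eqref{unbalanced}.}
\smallskip

{\rm(b)} {\it If $k=2$, the same is true provided that $|pb-qc|\ge b_0$ for all integers $p,q\ge2$ with $p+q=n$.}
\medskip

The restriction in (b) is needed: by the Addendum \ref{optimal}, there is a surface for which each of the rays $pb=qc$ contains infinitely many exceptions.
\medskip

{\bf Corollary 1.} {\it For $k\ge3$ and $c\ge b\ge b_0$, the general module with dimension vector $(c,b)$ has $X$-rank}
$$
\max\Bigl\{c,\ \Bigl\lceil\frac{nbc}{k+b+c-1}\Bigr\rceil\Bigr\}.
$$

Abo, Ottaviani and Peterson \cite{AOP} conjectured that the secant varieties of a Segre variety with at least three factors have the expected dimension, with these exceptions: the unbalanced formats, the format $3\times4\times4$, the formats $3\times b\times b$ with $b$ odd, and the formats $2\times2\times b\times b$.
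\medskip

{\bf Corollary 2.} {\it Fix $n_1,\dots,n_r\ge2$ with $n_1\cdots n_r\ge4$. The conjecture of Abo, Ottaviani and Peterson holds for all but finitely many of the formats $n_1\times\dots\times n_r\times b\times c$.}
\medskip

The Main Theorem applies equally when $X$ is a Segre--Veronese variety or a Grassmannian, thus to tensors with symmetries in the small factors. It also yields a uniqueness result, see \ref{unique}.

\subsection{}
The generic rank of tensors was determined by Strassen \cite{S} for the formats $3\times b\times b$ and by Lickteig \cite{L} for cubes. Further families are treated in \cite{AOP}, and small formats have been checked by computer, see \cite{COV}. Segre--Veronese varieties with all degrees at least $3$ are dealt with in \cite{ABGO}. On the other hand, factors of degree $1$ lead to infinite families of exceptions, see \cite{AB}.

The closest general result is due to Taveira Blomenhofer and Casarotti \cite{BC}. For an irreducible invariant cone of dimension $N$ in an irreducible representation $V$, they obtain the expected dimension for $s\le\dim V/N-N$ and for $s\ge\dim V/N+N$. In our situation $N$ is about $b+c$, so the number of undecided values of $s$ has the same order of magnitude as the generic rank itself. The Main Theorem decides all these values, and it needs no group acting on $X$.

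Several of our tools are known. Splitting one tensor factor into blocks goes back to \cite{S,L} and was made systematic in \cite{AOP}. Monomial degenerations were used for secant varieties by Draisma \cite{D}. Restriction to a curve of genus one, in order to exploit its semistable bundles, occurs in Hein's appendix to \cite{Br}. Counting homomorphisms according to their rank is a standard method for quivers, see \cite{CB}.

\subsection{Outline of the paper.}
Section \ref{prelim} reduces the theorem to the assertion that a certain linear map has maximal rank. In section \ref{curve} we degenerate $X$ to a cone over a rational normal curve. This cone contains a nodal curve of genus one, and we choose all the bristles on this curve. Then all but $k-1$ of the conditions imposed by a point are controlled by semistable bundles. The decisive fact is that the points can be moved without changing these bundles.

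The proof is given in section \ref{proof}. We first treat blocks of about $b$ points and then put the blocks together. Section \ref{related} contains the uniqueness result and lists what remains open.

\section{Preliminaries}\label{prelim}

\subsection{}\label{rank}
{\it Let $M$ be a module without simple direct summands. Then $M$ is a subfactor of the direct sum of the bristles $(\CC,\CC;a_i)$, $1\le i\le s$, if and only if $M=\sum_i a_i\otimes b_i\otimes c_i$ for some $b_i\in B$ and $c_i\in C$.}

\begin{proof}
The direct sum is $(\CC^s,\CC^s;\delta_1,\dots,\delta_n)$ with diagonal matrices $\delta_j$. A decomposition of $M$ amounts to linear maps $\iota\colon M_1\to\CC^s$ and $\pi\colon\CC^s\to M_2$ with $\alpha_j=\pi\delta_j\iota$. For a subfactor, such maps are obtained by choosing vector space complements. Conversely, $\iota$ is injective and $\pi$ is surjective, since $M$ has no simple direct summand. So $M$ is the factor module of $(\iota M_1,\CC^s)$ by $(0,\Ker\pi)$.
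\end{proof}

\subsection{}\label{terracini}
For $s\ge nb$, the variety $\sigma_s$ is the whole space. Let $s<nb$ and put
$$
w=nb-s,\qquad t=k+b-1.
$$
Choose general $a_i$ in the cone $\hat X$ over $X$, and general $b_i\in B$, $c_i\in C$. The tensors $y_i=a_i\otimes b_i$ are linearly independent. The spaces
$$
W=(A\otimes B)/\langle y_1,\dots,y_s\rangle,\qquad
T_i=(a_i\otimes B+T_{a_i}\hat X\otimes b_i)/\CC y_i
$$
have dimensions $w$ and $t$. The canonical map $T_i\to W$ has maximal rank, since the other $y_j$ are general points of an irreducible variety which spans $A\otimes B$. Consider
$$
\Phi\colon\bigoplus_{i=1}^sT_i\longrightarrow C\otimes W,\qquad (u_i)\mapsto\sum_i c_i\otimes u_i .
$$
Terracini's lemma says that $\dim\sigma_s=cs+\rk\Phi$. Thus \eqref{expected} means that $\Phi$ has maximal rank. By semicontinuity, it suffices to verify this for one choice of smooth points $a_i$ and of vectors $b_i,c_i$ for which the $y_i$ are independent.

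If $s\le c$, then $\rk\Phi=s\min\{t,w\}$. If $s\ge c$ and $w\le t$, then $\Phi$ is surjective. In these cases the rank fails to be maximal precisely in the range \eqref{unbalanced}.

There remain the values $c<s<nb-t$. The number $cw-st=nbc-s(c+t)$ is positive for $s=c$ and negative for $s=nb-t$. Injectivity of $\Phi$ passes to smaller $s$ and surjectivity to larger $s$. Therefore we may assume from now on that
\begin{equation}\label{standing}
c<s,\qquad t<w,\qquad |cw-st|<c+t.
\end{equation}

\subsection{}\label{prop}
{\bf Proposition.} {\it Let $n\ge4$ and $k\ge2$. There is a number $\kappa$, depending only on $n$, with the following property. Assume \eqref{standing}, and in case $k=2$ assume also that
\begin{equation}\label{surface}
\text{there is no integer $q\ge2$ with $0<w-qb<\kappa$.}
\end{equation}
If $b$ is large in terms of $n$, then $\Phi$ has maximal rank.}
\medskip

This is what we are going to prove. We write $x\gtrsim b$ if $x\ge\epsilon b$ for a constant $\epsilon>0$. This constant, and those in the $O$-notation, depend only on $n$ and not on $\kappa$. Put
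$$
\theta=w/t,\qquad m=w/b.
$$
By \eqref{standing}, the numbers $c,s,w$ are $O(b)$, and both $m$ and $s/c$ are of the form $\theta+O(1/b)$. Since $s/c\le s/b=n-m$, we have
\begin{equation}\label{slope}
1<\theta<m\le n/2+O(1/b).
\end{equation}

\subsection{Bundles on a nodal curve.}\label{bundles}
Let $E$ be the curve obtained from $\PP^1$ by identifying two points, and let $\nu\colon\PP^1\to E$ be its normalization. The degree of a sheaf on $E$ is its Euler characteristic. We write $\hom$ for $\dim\Hom$. The dualizing sheaf of $E$ is trivial. So for a vector bundle $\cV$ and a coherent sheaf $\cG$ we have $\Ext^1(\cV,\cG)=\Hom(\cG,\cV)^*$ and
\begin{equation}\label{RR}
\hom(\cV,\cG)-\hom(\cG,\cV)=\rk\cV\,\deg\cG-\rk\cG\,\deg\cV .
\end{equation}
We use two known facts. For coprime rank and degree there are infinitely many stable vector bundles on $E$, see \cite{BK}. The indecomposable torsion-free sheaves on $E$ lie in countably many families with at most one parameter, see \cite{DG}. In particular, torsion-free sheaves of rank $r$ depend on at most $r$ parameters.

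We call a vector bundle $\cV$ {\it balanced} if the degrees of the line bundle summands of $\nu^*\cV$ differ by at most $1$. We call it {\it good} if it is balanced and is a direct sum of pairwise non-isomorphic stable bundles of the same slope. Such summands have no extensions with each other, so both conditions are open. The stack of bundles of given rank and degree is irreducible, since a bundle on $E$ is a bundle on $\PP^1$ with an identification of two fibres. Hence the good bundles are dense in it.

Let $\cV$ be good of slope $\mu$, and let $\cG$ be torsion-free of rank $r$. Looking at the stable factors of slope $\mu$ of $\cG$, we see:
\begin{equation}\label{equal}
\begin{aligned}
\hom(\cG,\cV)&\le r\quad\text{if all Harder--Narasimhan slopes of $\cG$ are $\ge\mu$,}\\
\hom(\cV,\cG)&\le r\quad\text{if all of them are $\le\mu$.}
\end{aligned}
\end{equation}

\subsection{}\label{modif}
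Given smooth points $\lambda_i\in E$ and a direction in each fibre $\cV|_{\lambda_i}$, the {\it modification} of $\cV$ is the bundle of sections with at most a simple pole at $\lambda_i$ in the given direction. Each point raises the degree by $1$.
\medskip

{\it A general modification of a balanced bundle of rank $r$ at $r$ points is good. So is a general modification of $\cO^r$ at $r$ or more points.}

\begin{proof}
Let $\cV$ be balanced, and let $z$ be a coordinate on $\PP^1$ such that $0$ and $\infty$ lie over the node. An endomorphism of $\cV$ which vanishes at $\lambda$ is of the form $(z-\lambda)\varphi$ with a constant matrix $\varphi$. The gluing condition makes $\varphi$ an eigenvector, with eigenvalue $-\lambda$, of the conjugation by the gluing matrix. Thus $\Hom(\cV,\cV(-\lambda))=0$ for general $\lambda$, and so $\Ext^1(\cV,\cV(\lambda))=0$.

For a small $r\times r$ matrix $\Lambda$, replace $\cV$ near $\lambda$ by $(z-\lambda-\Lambda)^{-1}\cV$. This is a deformation of $\cV(\lambda)$. Its Kodaira--Spencer map has cokernel $\Ext^1(\cV,\cV(\lambda))=0$. So the general member is good, and it is a modification of $\cV$ at $r$ distinct points.

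For the second assertion, note that a general modification of $\cO^r$ at any number of points is balanced: specialize the directions to basis vectors, each used as evenly as possible.
\end{proof}

\section{Bristles on a nodal curve}\label{curve}

\subsection{}
Let $e=n-k$, and let $X_0\subseteq\PP^{n-1}$ be the closure of the set of points
$$
(1:y:\dots:y^e:x_1:\dots:x_{k-1}).
$$
{\it It suffices to prove Proposition \ref{prop} for $X_0$.}

\begin{proof}
General linear forms $x_1,\dots,x_{k-1}$ cut $X$ in an integral curve $\Gamma$ which spans a $\PP^e$. At a general point of $\Gamma$, the variety $X$ is smooth and there are linear forms $\ell_0,\dots,\ell_e$ which vanish on $\Gamma$ to the orders $0,\dots,e$. In the chart $\ell_0=1$, the functions $y=\ell_1$ and $x_1,\dots,x_{k-1}$ are local coordinates on $X$. After scaling the $\ell_j$, we have
$$
\lim_{\epsilon\to0}\epsilon^{-j}\ell_j(\epsilon y,\epsilon^{e+1}x)=y^j
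$$
locally uniformly. Thus any finite set of points of the parametrized part of $X_0$, together with their tangent spaces, is a limit of such data on projective transforms of $X$. Now use semicontinuity.
\end{proof}

\subsection{}
Choose distinct numbers $z_0,\dots,z_{k-1}$ and $\gamma\ne0$. Consider the curve in $X_0$ given by
$$
x_1=\frac1{y-z_0}+\frac\gamma{y-z_1},\qquad x_l=\frac1{y-z_l}\quad(2\le l\le k-1).
$$
The $n$ coordinate functions span a hyperplane in $H^0(\PP^1,\cO(e\infty+z_0+\dots+z_{k-1}))$, defined by a relation between the residues at $z_0$ and $z_1$. So the curve is $E$, embedded by a line bundle $\cL$ of degree $n$, and $A^*=H^0(\cL)$. Every line bundle of degree $n$ occurs for some $\gamma$, and we take $\cL$ general.

The image $v_l$ of $z_l$, for $1\le l\le k-1$, is the coordinate point belonging to $x_l$. The point $v_1$ is the node, and the other $v_l$ are smooth points of $E$. Let $Z=\{v_1,\dots,v_{k-1}\}$. {\it The tangent space of $X_0$ at a general point of $E$ is spanned by $Z$ and the tangent line of $E$.}

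\subsection{}\label{dictionary}
A {\it configuration} consists of points $\lambda_1,\dots,\lambda_s$ of $E$, which we take as the $[a_i]$, and of vectors $b_i\in B$. It is general unless we say otherwise. Since $E$ spans $\PP^{n-1}$, the $y_i$ are independent and the maps $T_i\to W$ are injective.

Let $\cB$ be the modification of $B\otimes\cO$ at the $\lambda_i$ in the directions $b_i$, and let $\cM=\cB^*\otimes\cL$. These bundles are good, of slopes $n-m$ and $m$, and
$$
W^*=\Hom(\cB,\cL)=H^0(\cM).
$$
We put
$$
H_i=H^0(\cM(-\lambda_i)),\qquad P_i=H^0(\cB(-\lambda_i)).
$$
Note that $\dim H_i=w-b$, and that $b_i$, as a section of $\cB$, belongs to $P_i$. For $g\in W^*$ and $\beta\in H^0(\cB)$, let $\langle g,\beta\rangle\in\cL|_Z$ be the restriction of $g(\beta)$ to $Z$.

If $z$ is a local coordinate which vanishes at $\lambda_i$, then $b_i/z$ and a complement of $b_i$ in $B$ give a local basis of $\cB$. This identifies $T_i^*$ with $\cM|_{\lambda_i}\oplus\cL|_Z$, and the transpose of $T_i\to W$ becomes
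\begin{equation}\label{tau}
\tau_i\colon W^*\to\cM|_{\lambda_i}\oplus\cL|_Z,\qquad g\mapsto\bigl(g(\lambda_i),\langle g,b_i\rangle\bigr).
\end{equation}
We denote its kernel by $N_i\subseteq H_i$. For $u_i\in T_i$, we always write $\xi_i$ for the component of $u_i$ in $(\cL|_Z)^*$.

\subsection{Blocks.}\label{blocks}
A {\it block} of size $(c',s')$, with $c'\le s'$, consists of a set $I$ of $s'$ indices and general vectors $c_i$, $i\in I$, in a space $C'$ of dimension $c'$. These vectors are regarded as part of the configuration. The block defines a map
$$
\phi\colon\bigoplus_{i\in I}T_i\to C'\otimes W,
$$
where $W$ is still formed with all $s$ points. Let $K$ be its kernel. The dual of its cokernel is
$$
L=\{f\colon C'\to W^*\mid f(c_i)\in N_i\text{ for } i\in I\}.
$$
Let $\cC$ be the modification of $C'\otimes\cO$ at the $\lambda_i$, $i\in I$, in the directions $c_i$. It is good of slope $\mu=s'/c'$, and $L$ is contained in
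$$
L_0=\{f\mid f(c_i)\in H_i\text{ for } i\in I\}=\Hom(\cC,\cM).
$$

{\it We have $\dim L_0=\max\{0,c'w-s'b\}$. If $c'w\ge s'b$, then every non-zero $u\in K$ has some $\xi_i\ne0$.}

\begin{proof}
For $\mu\ne m$, the formula follows from semistability and \eqref{RR}. For $\mu=m$, the bundles $\cC$ and $\cM$ have no common summand, since $\cL$ is general. If $c'w\ge s'b$, the formula shows that the map $\Hom(C',W^*)\to\bigoplus_{i\in I}\cM|_{\lambda_i}$ with kernel $L_0$ is surjective. So its transpose is injective.
\end{proof}

\subsection{Moving the points.}\label{move}
Let $|I|\le b$. Extend the vectors $b_i$, $i\in I$, to a basis of $B\subseteq H^0(\cB)$, and replace each of them by an arbitrary nearby element of $P_i$. The determinant of the new sections still has $s$ simple zeros at smooth points, among them the $\lambda_i$ with $i\in I$. Thus we obtain a nearby configuration with the same bundle $\cB$, hence with the same space $W$. For a block with $c'<s'\le b$, we can therefore do the following without changing $\cB$, $\cC$ and $L_0$, and without leaving the open set of general configurations.
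\smallskip

{\bf(M1)} {\it Move the $b_i$, $i\in I$, independently in the spaces $P_i$.}
\smallskip

{\bf(M2)} {\it Move $c'$ of the $c_i$ independently in the spaces $Q_i=H^0(\cC(-\lambda_i))$.}
\smallskip

In (M2), the other points $\lambda_i$ with $i\in I$ move as the remaining zeros of the determinant of these $c'$ sections. The corresponding $b_i$ can follow them, since $h^0(\cB(-\lambda))$ does not depend on $\lambda$.

We use these moves for counting parameters. Suppose that for every general configuration, a variety $V$ which is not affected by the move contains an element which imposes at least $\rho$ independent linear conditions on the moving vectors, and that these conditions are satisfied. Then $\dim V\ge\rho$.

\section{Proof of the main theorem}\label{proof}

\subsection{}\label{D}
For $\xi\in(\cL|_Z)^*$, let
$$
D_i(\xi)=\{g\in H_i\mid \xi\langle g,\beta\rangle=0\text{ for all }\beta\in P_i\}.
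$$

{\it Let $\xi\ne0$.}

{\rm(i)} {\it If $m<2$, then $D_i(\xi)=0$.}

{\rm(ii)} {\it There is a point $x\in E$ such that the image of $D_i(\xi)$ in the fibre $\cM(-\lambda_i)|_x$ has dimension $O(1)$.}

{\rm(iii)} {\it If $n=4$ and $k=3$, then the intersection of all the spaces $D_i(\xi)$ is zero.}

\begin{proof}
Write $\lambda=\lambda_i$. The tangent line of $E$ at $\lambda$ does not meet the span of $Z$. So $\xi$ defines a non-zero element of $H^0(\cL(-2\lambda))^*=\Ext^1(\cL(-\lambda),\cO(\lambda))$, thus a non-split sequence
$$
0\to\cO(\lambda)\to\cU\to\cL(-\lambda)\to0 .
$$
An element $g\in H_i$ is a map $\cO(\lambda)\to\cM$. The obstruction to extending it to $\cU$ lies in $\Ext^1(\cL(-\lambda),\cM)=P_i^*$, and it is the linear form $\xi\langle g,-\rangle$. So $D_i(\xi)$ consists of the maps which extend.

Suppose that $\cU$ has a saturated subsheaf $\cN$ of rank $1$ and degree greater than $m$. Every map $\cU\to\cM$ vanishes on $\cN$. We have $\cN\neq\cO(\lambda)$, since $m>1$. As the sequence does not split, the inclusion $\cO(\lambda)\to\cU/\cN$ fails to be surjective at some point $x$. Hence $D_i(\xi)$ is contained in
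$$
H^0(\cM(-\lambda)\otimes\cI_x)=\Hom(\cI_x^*(\lambda),\cM),
$$
where $\cI_x$ is the ideal sheaf of $x$. This gives (ii). It also gives (i), since $\cI_x^*(\lambda)$ has rank $1$ and degree $2$.

Now suppose that there is no such $\cN$. If $m<n/2$, then $\cU$ is semistable of slope $n/2$, and $D_i(\xi)=0$. If $m\ge n/2$, then $m\ge2$ and all Harder--Narasimhan slopes of $\cU$ are at most $m$. By \eqref{RR}, \eqref{equal} and \eqref{slope} we get $\hom(\cU,\cM)\le2w-nb+2=O(1)$.

For (iii), an element of the intersection extends to the universal extension of $\cL(-\lambda)^{\oplus2}$ by $\cO(\lambda)$. This bundle has rank $3$ and degree $7$, and no summand $\cL(-\lambda)$ lifts to it. So its subsheaves of ranks $1$ and $2$ have degrees at most $2$ and $4$. Thus it is stable of slope $7/3>m$.
\end{proof}

\subsection{}\label{highrank}
A block is called {\it large} if
$$
c'<s'\le b,\qquad c'\gtrsim b,\qquad s'=\theta c'+O(1).
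$$
Then $m-\mu=O(1/b)$ and $\dim L_0=O(b)$. We choose $\kappa$ greater than $b(m-\mu)$ for all the large blocks which occur below, and greater than the other constants with which we compare it.
\medskip

{\it Consider a large block and $0\ne f\in L$. In case $m<2$, assume that $f(c_i)\ne0$ for all $i\in I$. Then $f\colon\cC\to\cM$ has rank $\gtrsim b$ at every point of $E$.}

\begin{proof}
We start with an observation. The bundles $\cC$ and $\cM$ are balanced. If no integer lies strictly between $\mu$ and $m$, then the entries of the matrix $\nu^*f$ have degree at most $1$. If there is such an integer $q$, this becomes true after deleting the $qc'-s'=O(1)$ summands of $\nu^*\cC$ of degree $q-1$.

{\bf(I)} {\it The map $\langle f(c_i),-\rangle\colon P_i\to\cL|_Z$ is non-zero for $\gtrsim b$ indices $i\in I$.}

For $m<2$, this follows from \ref{D}(i). Let $m\ge2$, so that $s'-c'\gtrsim b$. A non-zero linear map on $C'$ vanishes on fewer than $c'$ of the vectors $c_i$. For $n=4$ and $k=3$, the claim now follows from \ref{D}(iii). In the other cases it suffices to find $v\in Z$ such that $f(v)\ne0$ and all the maps $P_i\to\cB|_v$ are surjective.

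If $k\ge3$ and $n\ge5$, take the smooth point $v=v_2$. Then $\Hom(\cC,\cM(-v))=0$, since $m-1<\mu$, and $H^1(\cB(-\lambda_i-v))=0$, since $n-m>2$.

If $k=2$, take the node. By \eqref{surface}, no integer lies strictly between $\mu$ and $m$. So $\nu^*f$ cannot vanish at both preimages of the node. Moreover $s\ge2b$. This is clear for $n\ge5$, and for $n=4$ the conditions \eqref{surface} and \eqref{slope} force $m=2$. Therefore $H^1(\cB(-\lambda_i)\otimes\cI_v)=H^1(\PP^1,\nu^*\cB(-3))=0$.

{\bf(II)} {\it The generic rank $r$ of $f$ satisfies $r\gtrsim b$.}

A map of generic rank $r$ factors through its image $\cG$, a torsion-free sheaf of rank $r$ whose Harder--Narasimhan slopes lie in $[\mu,m]$. Such sheaves depend on at most $r$ parameters. By \eqref{RR} and \eqref{equal}, both $\hom(\cC,\cG)$ and $\hom(\cG,\cM)$ are at most $rb(m-\mu)+r=O(r)$. So the maps of generic rank $r$ form a subvariety of $L_0$ of dimension $O(r)$. By (I), the requirement $f\in L$ imposes $\gtrsim b$ independent linear conditions on $(b_i)\in\prod_{i\in I}P_i$. Now use (M1).

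{\bf(III)} Let $\bar\cG$ be the saturation of $\cG$ in $\cM$. At a smooth point, the rank of $f$ drops by at most the length of $\bar\cG/\cG$. This length is at most $r(m-\mu)=O(1)$.

Let $\rho$ be the rank at the node. A matrix with entries of degree at most $1$ is a linear combination of its values at two points. So the initial observation shows that $r\le2\rho+O(1)$.
\end{proof}

\subsection{}\label{key}
{\it Consider a large block and $f\in L$. If for every $i\in I$ there is $\xi_i\ne0$ with $f(c_i)\in D_i(\xi_i)$, then $f=0$.}

\begin{proof}
For $m<2$, use \ref{D}(i). Let $m\ge2$ and $f\ne0$. For any $x\in E$, the cokernel of $Q_i\to\cC(-\lambda_i)|_x$ has dimension at most
$$
h^1(\cC(-\lambda_i)\otimes\cI_x)=\hom(\cC,\cI_x^*(\lambda_i))\le\max\{0,2c'-s'\}+1=O(1).
$$
Take for $x$ the point given by \ref{D}(ii). By \ref{highrank}, the map $f$ has rank $\gtrsim b$ at $x$. So the sections in $Q_i$ which $f$ maps into $D_i(\xi_i)$ form a subspace of codimension $\gtrsim b$.

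Thus $f$ and the $\xi_i$ impose $\gtrsim b^2$ conditions on the $c'$ vectors which move in (M2). But $f$ and the $\xi_i$ depend on only $\dim L_0+c'(k-1)=O(b)$ parameters, a contradiction.
\end{proof}

\subsection{}\label{maxblock}
We use the following standard fact. If a family of linear maps $\phi$ has constant rank near a point, then
\begin{equation}\label{tangent}
f(\partial\phi\,u)=0\qquad\text{for all }u\in\Ker\phi,\ f\in\Ker\phi^*
\end{equation}
and all derivatives $\partial$ at this point. Indeed, extend $u$ to a section of the kernel and differentiate $\phi u=0$.
\medskip

{\it For a large block, $\phi$ has maximal rank. If $m<2$, this holds for every block with $c'<s'\le b$.}

\begin{proof}
Suppose that $K$ and $L$ are both non-zero. The pairs $(u,f)\in K\times L$ form a vector bundle over an open set of configurations, and we take a general point of it. Since $L_0\ne0$, we know from \ref{blocks} that some $\xi_i$ is non-zero. The vector bundle is irreducible and stable under the permutations of $I$, so all $\xi_i$ are non-zero. Apply \eqref{tangent} to the moves (M1). By \eqref{tau}, we obtain $f(c_i)\in D_i(\xi_i)$ for all $i\in I$. Now \ref{key} or \ref{D}(i) gives $f=0$, a contradiction.
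\end{proof}

\subsection{}\label{small}
{\it Proposition \ref{prop} holds if $w-t\le b^{1/3}$.}

\begin{proof}
Let $d=w-t$ and $h=w-b=d+k-1$. Then $h\ge2$ and $m=1+h/b<2$.

Write $C$ as a direct sum of spaces of dimension $t$ and one space of dimension at most $t$. Note that $\theta t=w$ is an integer. If $s\le\theta c$, we can distribute the points so that a summand of dimension $c'$ receives at most $\lfloor\theta c'\rfloor$ of them. If $s\ge\theta c$, we can arrange that it receives at least $\lceil\theta c'\rceil$. So it suffices to show that $\phi$ has maximal rank for the blocks with $c'\le t$ and $|s'-\theta c'|<1$. This is clear for $s'=c'$, and for $c'<s'\le b$ it is \ref{maxblock}.

Let $c'<s'$ and $b<s'\le w$. Then $s'-c'\le d$, and therefore $t-c'\le h$. We get
\begin{equation}\label{room}
c'w-s'b=c'd-(s'-c')t+s'(k-1)\ge b-h^2\ge2h^2 .
\end{equation}

Choose $G\subset I$ with $|G|=2h$. We specialize the configuration by taking the $b_i$ with $i\in G$ general in a subspace $B_1\subset B$ of dimension $h$. Three properties persist.

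First, $\cB$ is good. Since $s-b\ge b+h$, the modification at $s-b$ points, including those in $G$, is balanced, as one sees by specializing the directions to basis vectors. So \ref{modif} applies.

Second, $T_i\to W$ is injective for $i\in G$. The other $2h-1$ points of $G$ are independent in $(A/a_i)\otimes(B_1/b_i)$, since $(n-1)(h-1)\ge2h-1$, and the remaining points are general.

Third, the $s'-2h\le b-h$ vectors $b_i$ with $i\in I\setminus G$ are independent modulo $B_1$. So they can be moved as in (M1), keeping $B_1$ fixed.

Suppose that $K$ and $L$ are both non-zero, and take a general pair $(u,f)$. By \eqref{tangent} and \ref{D}(i), for each $i\in I\setminus G$ we have $f(c_i)=0$ or $\xi_i=0$. By symmetry, one of the two alternatives holds for all these indices.

In the first case, $f$ factors through a quotient of $C'$ of dimension at most $2h-1$, in which the $c_i$ with $i\in G$ are general. The corresponding bundle has slope at least $1+1/(2h)>m$. So $f=0$.

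In the second case, consider the map $L_0\to\bigoplus_{i\in G}H_i$ given by evaluation at the $c_i$. Its kernel is the space $L_0$ for a block of size $(c'-2h,s'-2h)$. By \ref{blocks} and \eqref{room}, this kernel has codimension $2h^2$, so the map is surjective. Pairing $\phi u=0$ with $L_0$, we see that $u_i$ annihilates $H_i$ for $i\in G$. Since $\tau_i$ is surjective, this means that $\xi_i=0$. So all $\xi_i$ vanish, and $u=0$ by \ref{blocks}. In both cases we have a contradiction.
\end{proof}

From now on, let $w-t>b^{1/3}$.

\subsection{}\label{choice}
{\it The pair $(c,s)$ is a sum of copies of a pair $(c'',s'')$ and one pair $(c',s')$, where both are sizes of large blocks and $\theta\le s''/c''\le m$.}

\begin{proof}
Let $\epsilon=1/(2n)$ and $R=\lfloor(1-\epsilon)b\rfloor$. We claim that the interval $[b/w,t/w]$ contains a fraction with denominator at most $R$.

Otherwise it lies strictly between two consecutive Farey fractions of order $R$. Let their denominators be $q\le q'$. Then $q+q'>R$, and their distance $1/(qq')$ exceeds $(k-1)/w$. Hence $q=O(1)$ and
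$$
(k-1)(1-\epsilon)\,q\le m+o(1).
$$
The fraction $j/q$ in question is $1/m+O(1/b)$, so $q=jm+O(1/b)$ with $j\ge1$. This forces $k=2$ and $j=1$, and then $w-qb=O(1)$. We have $q\ge2$, since $w-b>b^{1/3}$. As $1/q$ is not in the interval, \eqref{surface} gives $w\le qb-1$. But then
$$
\frac1{q(R-q)}>\frac1{qq'}>\frac{b+1}w-\frac1q\ge\frac{q+1}{q^2b}.
$$
This is false for large $b$, since $q\le n/2$. The claim is proved.

After expanding the fraction, we obtain $c''/s''$ in the interval with $R/2<s''\le R$. Subtract $(c'',s'')$ from $(c,s)$ until the second entry is at most $b$. This takes $O(1)$ steps and leaves a pair $(c',s')$ with $\epsilon b<s'\le b$. We have $s''=\theta c''+O(1)$ and $s=\theta c+O(1)$, hence $s'=\theta c'+O(1)$. Finally, both $s''-c''$ and $s'-c'$ tend to infinity with $b$, since $\theta-1>b^{1/3}/t$.
\end{proof}

\subsection{}\label{glue}
Decompose $C$ and the set of indices according to \ref{choice}. Let $(C',I')$ be the block of size $(c',s')$, with its map $\phi'$ and its space $L'$. For a block $(C'',I'')$ of size $(c'',s'')$ we write $\phi''$ and $K''$. By \ref{maxblock}, the maps $\phi''$ are surjective. If $\phi'$ is surjective too, then so is $\Phi$. Thus we may assume that $\phi'$ is injective. The spaces $K''$ and $L'$ have dimension $O(b)$.
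\medskip

{\it Suppose that $\Phi$ does not have maximal rank. Then for one of the blocks $(C'',I'')$ and every general configuration, there are $u\in K''$ and $f\in L'$ with the following properties:}

{\rm(i)} {\it $f(C')$ annihilates $u_i$, for all $i\in I''$.}

{\rm(ii)} {\it $\xi_i\ne0$ for all $i\in I''$, and $f(c_i)\ne0$ for all $i\in I'$.}

\begin{proof}
Let $\Phi_0$ be the direct sum of the maps of the blocks. Replace $c_i$ by $c_i+\eta\dot c_i$, with $\dot c_i\in C'$, for all $i\notin I'$. We get a map $\Phi_0+\eta\Psi_{\dot c}$. For small $\eta\ne0$, its rank is at least $\rk\Phi_0+\rk\bar\Psi_{\dot c}$, where
$$
\bar\Psi_{\dot c}\colon\bigoplus K''\to(L')^*
$$
is the induced map from the kernel to the cokernel of $\Phi_0$. So none of the maps $\bar\Psi_{\dot c}$ has maximal rank.

Take $\dot c$ general, a general element $\tilde u$ of the kernel of $\bar\Psi_{\dot c}$, and a general element $f$ of the kernel of its transpose. Apply \eqref{tangent} to the variation of $\dot c$. This shows that $f(C')$ annihilates all $\tilde u_i$. Let $u\in K''$ be a non-zero component of $\tilde u$. Since $s''/c''\le m$, we know from \ref{blocks} that some $\xi_i$ with $i\in I''$ is non-zero. The tuples consisting of a configuration and of $\dot c,\tilde u,f$ form an irreducible variety, which is stable under the permutations of $I'$ and of $I''$. This gives (ii).
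\end{proof}

\subsection{Proof of Proposition \ref{prop}.}
We show that pairs as in \ref{glue} do not exist. Move the $b_i$ with $i\in I''$ as in (M1), in a small open set $\Omega\subset\prod_{i\in I''}P_i$. The space $W$ is fixed, and the points $(\lambda_i,b_i)$ with $i\in I'$ are holomorphic functions on $\Omega$. The pairs $(u,f)\in K''\times L'$ form a vector bundle of rank $O(b)$ over $\Omega$.

For $\dot c\in(C')^{I''}$, define $\psi\colon\bigoplus_{i\in I''}T_i\to C'\otimes W$ by $\psi u=\sum\dot c_i\otimes u_i$, and consider the function
$$
F_{\dot c}(u,f)=f(\psi u)
$$
on the total space of this bundle. The pairs with (i) and (ii) exist over every point of $\Omega$. So they contain a submanifold of codimension $O(b)$, and all $F_{\dot c}$ vanish on it. Fix a point $(u,f)$ of this submanifold. The differentials $dF_{\dot c}$ lie in its conormal space. Hence $dF_{\dot c}=0$ for all $\dot c$ in a subspace $\Delta\subseteq(C')^{I''}$ of codimension $O(b)$.

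Let $\dot c\in\Delta$. The derivatives of $F_{\dot c}$ along $L'$ and along $K''$ vanish. So there are $u'\in\bigoplus_{i\in I'}T_i$ and $g\colon C''\to W^*$ with
\begin{equation}\label{lift}
\psi u+\phi'u'=0,\qquad f\psi+g\phi''=0.
\end{equation}
They are unique and depend linearly on $\dot c$. The second equation says that
$$
g_i=g(c_i)+f(\dot c_i)\ \in N_i\qquad(i\in I'').
$$
Now extend $u$ and $f$ to local sections, and let $\partial$ be a derivative along $\Omega$. We have $(\partial f)\phi'=-f\,\partial\phi'$ and $\phi''\partial u=-(\partial\phi'')u$. Together with \eqref{lift}, the equation $\partial F_{\dot c}=0$ becomes
\begin{equation}\label{critical}
f(\partial\phi'\,u')+f(\partial\psi\,u)+g(\partial\phi''\,u)=0 .
\end{equation}

The first term is the sum of the values of $u'_i$ on $(\partial\tau_i)(f(c_i))$, for $i\in I'$. By \eqref{tau}, the latter vector lies in the span of $\cL|_Z$ and the derivative of the section $f(c_i)$ at its zero $\lambda_i$. This span has dimension at most $k$ and does not depend on $\partial$ or on $\dot c$. After imposing $ks'=O(b)$ further linear conditions on $\Delta$, we may therefore assume that the first term always vanishes.

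The two other terms of \eqref{critical} add up to $\sum_{i\in I''}\xi_i\langle g_i,\partial b_i\rangle$. Since the $\partial b_i\in P_i$ are arbitrary, we conclude that
\begin{equation}\label{final}
g(c_i)+f(\dot c_i)\in N_i\cap D_i(\xi_i)\qquad\text{for all } i\in I''.
\end{equation}

By (ii) and \ref{highrank}, the subspace $f^{-1}(H_i)$ of $C'$ has codimension $\gtrsim b$ for every $i\in I''$. Choose $J\subset I''$ with $|J|=O(1)$ such that the sum of these codimensions over $J$ exceeds the codimension of $\Delta$. Then there is $\dot c\in\Delta$, supported on $J$, with $f(\dot c_j)\notin H_j$ for some $j\in J$.

For $i\notin J$, \eqref{final} says that $g(c_i)\in N_i\cap D_i(\xi_i)$. The block $(C'',I''\setminus J)$ is large, so \ref{key} gives $g=0$. But then \eqref{final} shows that $f(\dot c_j)\in H_j$. This contradiction completes the proof. \hfill$\square$

\subsection{Proof of the Main Theorem.}
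Part (a) follows from \ref{terracini} and \ref{prop}. For (b) we have to check \eqref{surface}. By \eqref{slope}, only the integers $2\le q\le n/2$ matter. With $p=n-q$, condition \eqref{standing} gives
$$
w-qb=\frac{b}{b+c}\,(pb-qc)+O(1),
$$
and $b/(b+c)\ge1/(n+1)$. So \eqref{surface} holds if $b_0$ is large. \hfill$\square$

\subsection{Proof of the corollaries.}
If $c\le nb-t$, then the range \eqref{unbalanced} is empty. So $\sigma_s$ is the whole space if and only if $s\ge nbc/(c+t)$, and this bound is at least $c$. If $nb-t<c\le nb$, then $\sigma_c$ is the whole space by \ref{terracini}. In both cases Corollary 1 follows from \ref{rank}. For $c>nb$, the general module is the direct sum of a general module with dimension vector $(nb,b)$ and $c-nb$ simple modules.

For Corollary 2, let $X=\PP^{n_1-1}\times\dots\times\PP^{n_r-1}$ and $b\le c$. The pairs with $c\ge nb$ are settled by \ref{terracini}, and only finitely many other pairs have bounded $b$. So let $b$ be large. Part (a) of the theorem applies unless $X=\PP^1\times\PP^1$.

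In that case $n=4$ and $k=2$, and \eqref{surface} holds whenever $s\ge2b$. If $c>b$, then $4bc/(b+c+1)\ge2b$, so \eqref{standing} implies $s\ge2b$, and \ref{prop} applies. Let $c=b$. Then \ref{prop} shows that $\sigma_{2b}$ is the whole space. The format $2\times2\times(b-1)\times b$ has $2b-2$ independent tangent spaces, as we have just seen. They stay independent when we add a basis vector to $B$, because the tensors $a_i\otimes c_i$ are independent. The only remaining value is $s=2b-1$, the exception listed in \cite{AOP}. \hfill$\square$

\subsection{}\label{optimal}
{\bf Addendum to the Main Theorem.} {\it Let $n\ge5$ and $k=2$, and let $X=X_0$. Suppose that $pb=qc$, where $p,q\ge2$ and $p+q=n$. If $b\ge3$, then \eqref{expected} fails for $s=pb-1$, although this $s$ is outside the range \eqref{unbalanced}.}

\begin{proof}
Take $s$ general points, and let $\eta_i$ be the coordinate $y$ of $a_i$. Since $s<pb$, there is a non-zero polynomial $f_B(y)$ of degree less than $p$, with coefficients in $B^*$, such that $f_B(\eta_i)(b_i)=0$ for all $i$. Similarly there is $f_C(y)$ of degree less than $q$. Their product has degree at most $n-2$, so it is a non-zero linear form on $A\otimes B\otimes C$. It vanishes to second order at all $s$ points. Thus $\sigma_s$ is not the whole space. On the other hand $s\ge c$, and
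$$
nbc-s(b+c+1)=b+c-s\le\tfrac56(s+1)-s\le0 . \qedhere
$$
\end{proof}

For $n=4$, the corresponding exceptions are the formats $2\times2\times b\times b$.

\section{Further considerations}\label{related}

\subsection{}\label{unique}
Below the generic rank, a general module determines the bristles from which it is built.
\medskip

{\bf Corollary.} {\it Let $X$ be smooth of dimension $k\ge3$, and let $b_0\le b\le c\le nb-t$. If $(s+1)(k+b+c-1)\le nbc$, then a general element of $\sigma_s$ has only one decomposition into $s$ tensors $a_i\otimes b_i\otimes c_i$ with $[a_i]\in X$, up to the order of the summands.}

\begin{proof}
Massarenti and Mella \cite{MM} proved the following. Let $Y\subset\PP^N$ be an irreducible non-degenerate variety with non-degenerate Gauss map. If $(s+1)\dim Y+s\le N$ and the $(s+1)$-st secant variety of $Y$ has the expected dimension, then a general point of the $s$-th secant variety has a unique decomposition. We apply this to $Y=X\times\PP^{b-1}\times\PP^{c-1}$. Its Gauss map is non-degenerate, since $Y$ is smooth and not linear.
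\end{proof}

\subsection{}
We have not computed a value for $b_0$. The conjecture of Abo, Ottaviani and Peterson is not proved here in full: Corollary 2 leaves finitely many pairs $(b,c)$ for each choice of the other factors, and it does not include $n=3$. We do not treat curves, nor general surfaces near the rays $pb=qc$.

The infinite families of exceptions which we have met come from the plane, the quadric and the cones of \ref{optimal}. All of these are surfaces of minimal degree. We do not know whether a variety which is not of minimal degree can have infinitely many exceptions outside the unbalanced range.

\end{document}
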